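\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tN}{\tilde N}
\newcommand{\bnu}{\bar\nu}

\begin{document}
\title[Local maximal inequalities]{Local maximal inequalities for stochastic convolutions driven by compensated Poisson random measures in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a $p$-smooth Banach space and let $S$ be a $C_0$-semigroup of contractions on $E$. For a predictable function $\xi$ put
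\[
u(t)=\int_0^t\!\!\int_Z S(t-s)\xi(s,z)\,\tN(\mathrm ds,\mathrm dz),\qquad
a_r(t)^r=\int_0^t\!\!\int_Z|S(t-s)\xi(s,z)|^r\,\mu(\mathrm ds,\mathrm dz),
\]
where $\mu$ is the sum of the Poisson random measure $N$ and its compensator. We show that $u(t)$ is controlled by $a_r(t)$ at all times simultaneously. For $1<r<p$, all $q,\kappa\in(0,\infty)$ and all large $\lambda$,
\[
\E\sup_{t\le T}\big(|u(t)|-\lambda a_r(t)\big)_+^q\le Ce^{-c\lambda^{r/(r-1)}}\,
\E\Big(\int_0^T\!\!\int_Z|\xi|^\kappa\dd N\Big)^{q/\kappa}.
\]
Thus the total size of the noise enters the maximal inequality only through a logarithm, and it may be measured with an arbitrarily large exponent $\kappa$. We also obtain c\`adl\`ag paths in cases where the driving martingale does not exist. For $p=2$ the exponents are optimal. The case $r=\kappa=p$ is proved for Hilbert spaces and for positive semigroups on Lebesgue spaces.
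\end{abstract}
\maketitle

\section{Introduction}

The first maximal inequalities for stochastic convolutions concerned contraction semigroups on Hilbert spaces. They are due to Kotelenez \cite{Kot}, Tubaro \cite{Tub} and Ichikawa \cite{Ich}, and a proof by dilations was given in \cite{HS}. For Wiener noise they were carried over to smooth Banach spaces in \cite{BPe,NZ,NV}. For the process
\begin{equation}\label{SC}
u(t)=\int_0^t\!\!\int_Z S(t-s)\xi(s,z)\,\tN(\mathrm ds,\mathrm dz),\qquad t\in[0,T],
\end{equation}
driven by a compensated Poisson random measure, Zhu, Brze\'zniak and Hausenblas \cite{ZBH} proved the existence of a c\`adl\`ag modification and the inequality
\begin{equation}\label{old}
\Big\|\sup_{t\le T}|u(t)|\Big\|_q\le C\|b_p\|_q,\qquad\text{where}\quad
b_\kappa=\Big(\int_0^T\!\!\int_Z|\xi(s,z)|^\kappa\,N(\mathrm ds,\mathrm dz)\Big)^{1/\kappa}.
\end{equation}
Here $p\in(1,2]$, $\|\cdot\|_q$ is the (quasi-)norm of $L^q(\Omega)$, and $S$ is contractive for a norm whose $q$-th power is of class $C^2$ with suitable bounds. Zhu, Brze\'zniak and Liu \cite{ZBL} extended \eqref{old} to all $p$-smooth norms and all $q\ge p$; see \cite{DMN} for semigroups with dilations. A recent example of Veraar and van Winden \cite{VW} shows that for Wiener noise contractivity cannot simply be dropped.

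The right-hand side of \eqref{old} does not contain $S$, so a jump which has long been damped out is still counted in full. At a fixed time $t$ the natural measure of the size of $u(t)$ is the \emph{local variation}
\begin{equation}\label{a}
a_r(t)=\Big(\int_0^t\!\!\int_Z|S(t-s)\xi(s,z)|^r\,\big(N(\mathrm ds,\mathrm dz)+\nu(\mathrm dz)\dd s\big)\Big)^{1/r},
\end{equation}
where $\nu$ is the intensity measure of $N$. Estimates which profit from damping are known for the scalar Ornstein--Uhlenbeck process \cite{GP}, and Cox and van Winden \cite{CW} obtained growth of order $\sqrt{\log T}$ for Wiener noise and exponentially stable semigroups. For deterministic integrands there are entropy methods \cite{MR}, and there are c\`adl\`ag Ornstein--Uhlenbeck processes whose driving L\'evy process does not live in the state space \cite{BP}. In those results either the integrand or the rate of damping is deterministic. We treat arbitrary contraction semigroups and arbitrary predictable integrands, so the lifetime of a jump may depend on the whole past.

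The paper is organized as follows. Section \ref{sec-si} fixes the notation and gives a self-normalized bound for stochastic integrals. Section \ref{sec-sc} contains the key estimate for convolutions and the proof of the c\`adl\`ag property. In Section \ref{sec-main} we prove our main result, which reads as follows. We write $f^*=\sup_{t\le T}|f(t)|$ and $r'=r/(r-1)$.

\begin{theorem}\label{main}
Suppose that $E$ is $p$-smooth and $S$ is contractive, as in Assumptions \ref{A1} and \ref{A2}. Let $1<r<p$ and $0<q,\kappa<\infty$. There are constants $\lambda_0,c,C>0$, depending only on $p,r,q,\kappa$ and the smoothness constant of $E$, with the following property. If $\xi$ is predictable and $a_r^*$ and $b_\kappa$ are finite a.s., then $u$ has a c\`adl\`ag modification, and it satisfies
\begin{equation}\label{new}
\Big\|\sup_{t\le T}\big(|u(t)|-\lambda a_r(t)\big)_+\Big\|_q\le Ce^{-c\lambda^{r'}}\|b_\kappa\|_q,\qquad\lambda\ge\lambda_0 .
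\end{equation}
\end{theorem}

Optimizing over $\lambda$ gives
\begin{equation}\label{log}
\|u^*\|_q\le C\,\|a_r^*\|_q\,\log^{1/r'}\Big(e+\frac{\|b_\kappa\|_q}{\|a_r^*\|_q}\Big).
\end{equation}
The norms considered in \cite{ZBH} are $2$-smooth, and for them the choice $\kappa=r$ recovers \eqref{old} with any exponent $r<2$ in place of $p$. The new features are that $S$ is kept on the right-hand side and that $\kappa$ is arbitrary. For $\kappa>p$ the integral $\int_0^t\int_Z\xi\dd\tN$ need not exist. The c\`adl\`ag property requires even less than $b_\kappa<\infty$.

\begin{theorem}\label{cadlag}
Under Assumptions \ref{A1} and \ref{A2}, let $1<r<p$ and $0<\gamma<\frac{p-r}{p-1}$. If $\xi$ is predictable and a.s.
\begin{equation}\label{orlicz}
a_r^*<\infty\qquad\text{and}\qquad\int_0^T\!\!\int_Z\exp\big(-|\xi(s,z)|^{-\gamma}\big)\,N(\mathrm ds,\mathrm dz)<\infty ,
\end{equation}
then $u$ has a c\`adl\`ag modification.
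\end{theorem}

For $r=p=2$ inequality \eqref{new} is false as soon as $\kappa>2$. The case $r=\kappa=p$ is studied in Section \ref{sec-end}, where we prove the following. Its case $\lambda=0$ is \eqref{old}.

\begin{theorem}\label{end}
Let $S$ be a $C_0$-semigroup of contractions on a separable real Banach space $E$, and suppose that either
\begin{enumerate}
\item[(a)] $E$ is a Hilbert space and $p=2$, or
\item[(b)] $E=L^m(\mathcal O)$ with $1<m<\infty$, $p=\min(m,2)$, and $S$ is positive.
\end{enumerate}
For $q\ge p$ there are $c,C>0$, depending only on $q$ and, in case \textup{(b)}, on $m$, such that for all predictable $\xi$ with $\E b_p^p<\infty$
\begin{equation}\label{newend}
\Big\|\sup_{t\le T}\big(|u(t)|-\lambda a_p(t)\big)_+\Big\|_q\le Ce^{-c\lambda^{p'}}\|b_p\|_q,\qquad\lambda\ge0 .
\end{equation}
\end{theorem}

In Section \ref{sec-final} we show that the power $r'$ is optimal, that neither of the two measures in \eqref{a} can be omitted, and that for $p=2$ the bound on $\gamma$ is sharp. We have not been able to decide whether \eqref{newend} holds in every $p$-smooth space.

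\begin{remark}
The proof of Theorem \ref{main} uses neither It\^o's formula nor a dilation. Its starting point is that, for a contraction $Q$, the defect $(|x|^p-|Qx|^p)^{1/p}$ is a Lipschitz function of $x$. This is an instance of Glaeser's inequality for non-negative functions \cite{Gl}. The $p$-th powers of defects add up along a semigroup. A bisection argument modelled on that of Young \cite{Y} then bounds $u$ by finitely many martingales. The passage from tails to moments follows Burkholder's good-$\lambda$ method \cite{Bu73}.
\end{remark}

\section{Stochastic integral}\label{sec-si}

Let $(\Omega,\mathcal F,\mathbb F,\P)$ satisfy the usual hypotheses, let $(Z,\mathcal Z,\nu)$ be a $\sigma$-finite measure space, and fix $T\in(0,\infty)$. Let $N$ be the random measure of an $\mathbb F$-Poisson point process with compensator $\bnu(\mathrm ds,\mathrm dz)=\nu(\mathrm dz)\dd s$. We put
\[
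\tN=N-\bnu,\qquad\mu=N+\bnu .
\]
The symbol $\iint$ denotes integration over $(0,T]\times Z$. All integrands are $\mathbb F\otimes\mathcal Z$-predictable, and all suprema are over $t\in[0,T]$. We use the conventions $\inf\emptyset=\infty$ and $\exp(-0^{-\gamma})=0$. Constants $c,C$ may change from line to line. Unless stated otherwise they do not depend on $T$, $\nu$, $S$ or $\xi$.

\begin{assumption}\label{A1}
$E$ is a separable real Banach space, $p\in(1,2]$, and for some $D\ge1$
\[
|x+y|^p+|x-y|^p\le2|x|^p+2D^p|y|^p,\qquad x,y\in E .
\]
\end{assumption}

\begin{assumption}\label{A2}
$S$ is a $C_0$-semigroup on $E$ with $|S(t)x|\le|x|$ for all $t\ge0$ and $x\in E$.
\end{assumption}

Assumption \ref{A1} remains true when $p$ is replaced by any $r\in(1,p]$. It holds with $p=2$ for the norms of \cite{ZBH} (see the appendix there), and with $p=\min(m,2)$ for $L^m$.

We recall some facts from \cite{BH,ZBH,ZBL}. For predictable $f\ge0$ one has $\E\iint f\dd N=\E\iint f\dd\bnu$. Moreover,
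\begin{equation}\label{type}
\E\sup_t\Big|\int_0^t\!\!\int_Z\eta\dd\tN\Big|^p\le C\,\E\iint|\eta|^p\dd\bnu .
\end{equation}
By localization the integral is defined whenever $\iint|\eta|^r\dd\bnu<\infty$ a.s.\ for some $r\in(1,p]$, and it tends to $0$ in probability when this quantity does. If $\eta$ is also $\mu$-integrable, the integral is the pathwise difference of the Bochner integrals against $N$ and $\bnu$. In particular \eqref{SC} is defined for each $t$ if $a_r^*<\infty$ a.s. Finally, if $\E b_p^p<\infty$, then by \cite[Section 3 and Remark 2.1]{ZBL} $u$ has a c\`adl\`ag modification and
\begin{equation}\label{zbl}
\|u^*\|_q+\Big\|\Big(\iint|\xi|^p\dd\mu\Big)^{1/p}\Big\|_q\le C\|b_p\|_q,\qquad q\ge p .
\end{equation}
Inequality \eqref{zbl} is not used in the proofs of Theorems \ref{main} and \ref{cadlag}.

\begin{defi}
An integrand $\xi$ is \emph{elementary} if it is bounded and
\[
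\Lambda(\xi):=\E\iint1_{\{\xi\ne0\}}\dd\bnu<\infty .
\]
\end{defi}

For elementary integrands all integrals are understood pathwise. The next lemma treats the case $S=I$. It belongs to the family of self-normalized inequalities; compare \cite{PKL,BT} for real martingales and \cite{Luo} for conditionally symmetric ones in smooth spaces.

\begin{lemma}\label{mart}
Let $1<r\le p$ and let $\eta$ be elementary. Put $U_t=\int_0^t\int_Z\eta\dd\tN$ and $A_t=\int_0^t\int_Z|\eta|^r\dd\mu$. Then
\[
\E\sup_t\big(|U_t|-\lambda A_t^{1/r}\big)_+^p\le Ce^{-c\lambda^{r'}}\,\E\iint|\eta|^p\dd\bnu,\qquad\lambda\ge0 .
\]
\end{lemma}

\begin{proof}
We first find $C_0$ such that for all $\beta>0$ and all integers $L\ge1$
\begin{equation}\label{good}
\P\big(\exists t:\ A_t\le\beta^r,\ |U_t|>C_0L^{1/r'}\beta\big)\le e^{-L}\,\P(U^*>\beta).
\end{equation}
Put $h=\beta L^{-1/r}$, $\sigma=\inf\{t:|U_t|>\beta\}$, $W_s=\int_0^s\int_Z|\eta|^r\dd\bnu$ and
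\[
\eta'=\eta\,1_{\{|\eta|\le h\}}1_{\{s>\sigma\}}1_{\{W_s\le\beta^r\}} .
\]
Let $U'$ be the integral process of $\eta'$, and let $V_t=\int_0^t\int_Z|\eta'|^p\dd\bnu$. Then $V$ is continuous and $V_T\le h^{p-r}\beta^r=Lh^p$. If $t\ge\sigma$ and $A_t\le\beta^r$, then $|U_\sigma|\le2\beta$. Moreover, the values $|\eta|>h$ contribute at most $h^{1-r}A_t\le Lh$ to $U_t-U_\sigma$. Hence
\begin{equation}\label{split}
|U_t|\le2\beta+Lh+|U'_t| .
\end{equation}
Let $\tau_0=\sigma$, and let $\tau_{k+1}$ be the first time $t\in(\tau_k,T]$ at which $|U'_t-U'_{\tau_k}|\ge Kh$ or $V_t-V_{\tau_k}\ge h^p$. Call this step \emph{long} if $\tau_{k+1}<\infty$ and the first alternative holds at $\tau_{k+1}$. By \eqref{type} we can fix $K$ so large that a step is long with conditional probability at most $1/(4e)$, given $\mathcal F_{\tau_k}$.

During each step $U'$ moves by at most $(K+1)h$, and at most $L$ completed steps are not long. So if $\sup|U'|>2L(K+1)h$, then at least $L$ of the first $2L$ steps are long. This has probability at most $4^L(4e)^{-L}\P(\sigma<\infty)$. Since $Lh=L^{1/r'}\beta$, inequality \eqref{split} gives \eqref{good} with $C_0=2K+5$.

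Now let $B=C_0L^{1/r'}$ and $X=\sup_t(|U_t|-2BA_t^{1/r})_+$. If $X>x$, there is $t$ with $|U_t|>x+2BA_t^{1/r}$. Let $\beta$ be the least of the numbers $2^jx/B$, $j\ge0$, with $A_t\le\beta^r$. Then $|U_t|>B\beta$. Therefore
\[
\P(X>x)\le e^{-L}\sum_{j\ge0}\P(U^*>2^jx/B),\qquad\text{and so}\qquad\E X^p\le2B^pe^{-L}\,\E(U^*)^p .
\]
For $\lambda\ge2C_0$ take $L=\lfloor(\lambda/2C_0)^{r'}\rfloor$ and use \eqref{type}. For smaller $\lambda$, \eqref{type} alone suffices.
\end{proof}

\section{Stochastic convolution}\label{sec-sc}

Assumptions \ref{A1} and \ref{A2} are in force from now on. When the integrand has to be specified we write $u(t;\xi)$, $a_r(t;\xi)$ and $b_\kappa(\xi)$. For elementary $\xi$ the processes $u$ and $a_r$ are c\`adl\`ag. If $G$ is a predictable subset of $(0,T]\times\Omega\times Z$, H\"older's inequality gives the pathwise bound
\begin{equation}\label{holder}
|u(t;\xi1_G)|\le a_r(t;\xi)\,\mu(G)^{1/r'} .
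\end{equation}

For a linear contraction $Q$ on $E$ define its \emph{defect} by
\[
d_Q(x)=\big(|x|^p-|Qx|^p\big)^{1/p}.
\]
This function need not be convex. However, by Lemma \ref{lip} in the Appendix,
\begin{equation}\label{lipschitz}
|d_Q(x+y)-d_Q(x)|\le4D|y|,\qquad x,y\in E .
\end{equation}
The following lemma is deterministic.

\begin{lemma}\label{chain}
Let $1<r<p$, $\eps>0$ and $x_0,\dots,x_M\in E$. Let $t_0\ge\dots\ge t_M\ge0$ and $P_k=S(t_k)$. Let $\omega(k,l)=\omega_{k+1}+\dots+\omega_l$, where $\omega_i\ge\eps^r$ for all $i$. Suppose that, for all admissible $k$ and all $l>k$,
\[
d_{P_k}(x_k)\le\eps,\qquad|x_{k+1}-x_k|\le\omega_{k+1}^{1/r},\qquad|P_k(x_l-x_k)|\le\omega(k,l)^{1/r}.
\]
Then $d_{P_k}(x_l)\le\Gamma\,\omega(k,l)^{1/r}$ for $k<l$, where $\Gamma=(1+12D)/(1-2^{1/p-1/r})$.
\end{lemma}

\begin{proof}
Write $g(k,l)=d_{P_k}(x_l)$. Let $k\le j\le l$ and $Q=S(t_k-t_j)$. Since $P_k=QP_j$,
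\[
d_{P_k}(x)^p=d_{P_j}(x)^p+d_Q(P_jx)^p,\qquad x\in E .
\]
With $x=x_j$ this shows that $d_Q(P_jx_j)\le g(k,j)$. Hence \eqref{lipschitz} gives $d_Q(P_jx_l)\le g(k,j)+4D\,\omega(j,l)^{1/r}$. Taking $x=x_l$ and using Minkowski's inequality, we obtain
\begin{equation}\label{rec}
g(k,l)\le\big(g(k,j)^p+g(j,l)^p\big)^{1/p}+4D\,\omega(j,l)^{1/r}.
\end{equation}
Also $g(j,j+1)\le(1+4D)\omega_{j+1}^{1/r}$, by \eqref{lipschitz}.

We argue by induction on $l-k$. Put $w=\omega(k,l)$, and let $j$ be the largest index in $[k,l)$ with $\omega(k,j)\le w/2$. Then $\omega(j+1,l)\le w/2$. Apply \eqref{rec} to $k,j,l$ and then to $j,j+1,l$ to get
\[
g(k,l)\le\big(g(k,j)^p+g(j+1,l)^p\big)^{1/p}+(1+12D)w^{1/r}.
\]
Both $g(k,j)$ and $g(j+1,l)$ are at most $\Gamma(w/2)^{1/r}$. If the two indices differ, this is the induction hypothesis. If they coincide, it follows from $g(i,i)\le\eps\le w^{1/r}$ and $\Gamma\ge2$. Hence
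\[
g(k,l)\le\big(2^{1/p-1/r}\Gamma+1+12D\big)w^{1/r}=\Gamma w^{1/r}.\qedhere
\]
\end{proof}

We can now prove the key estimate.

\begin{proposition}\label{key}
Let $1<r<p$. There is $C=C(p,D,r)$ such that for every elementary $\xi$ with $|\xi|\le1$ and every real $L\ge1$
\[
\P\Big(\sup_t\big(|u(t)|-CL^{1/r'}a_r(t)\big)>Ce^{-L}\Big)\le Ce^{-L}\Lambda(\xi).
\]
\end{proposition}

\begin{proof}
Put $R=e^L$, $\eps=e^{-2r'L}$, $n=\lceil R/\eps\rceil+1$ and $J=\lceil(R/\eps)^p\rceil$.

\textbf{Step 1. A grid of stopping times.} Let $Y_t=\int_0^t\int_Z1_{\{\xi\ne0\}}\dd\mu$. Define $s_0=0$ and
\[
s_{k+1}=T\wedge\inf\{t>s_k:Y_t-Y_{s_k}\ge\eps\}.
\]
Every point of $N$ at which $\xi\ne0$ occurs at one of the times $s_k$, and $\int_{s_k}^{s_{k+1}}\int_Z|\xi|\dd\bnu\le\eps$. On the event $\Omega_0=\{Y_T\le R\}$ we have $s_n=T$ and $u^*\le R$. By Markov's inequality, $\P(\Omega_0^c)\le2e^{-L}\Lambda(\xi)$.

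\textbf{Step 2. Finitely many martingales.} For $0\le i\le n$ the function
\[
f_i(\rho)=|S(\rho-s_i)u(s_i)|^p,\qquad\rho\in[s_i,T],
\]
is continuous and non-increasing. For $1\le j\le J$ define the $\mathcal F_{s_i}$-measurable time
\[
\rho_{ij}=\max\{\rho\in[s_i,T]:f_i(\rho)\ge f_i(s_i)-j\eps^p\}.
\]
For $i\le k\le n$ the integrand
\[
\eta^{ijk}(s,z)=1_{\{s_k<s\le\rho_{ij}\}}S(\rho_{ij}-s)\xi(s,z)
\]
is predictable and bounded by $1_{\{\xi\ne0\}}$. Let $U^{ijk}$ and $A^{ijk}$ be the processes which Lemma \ref{mart} associates with it. Let $\Omega_1$ be the event that
\begin{equation}\label{all}
|U^{ijk}_v|\le\lambda(A^{ijk}_v)^{1/r}+\eps\qquad\text{for all }v\in[0,T]\text{ and all }i,j,k .
\end{equation}
There are at most $C(R/\eps)^4$ triples. By Lemma \ref{mart} and Chebyshev's inequality,
\[
\P(\Omega_1^c)\le C(R/\eps)^4\eps^{-p}e^{-c\lambda^{r'}}\Lambda(\xi)\le Ce^{-L}\Lambda(\xi),
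\]
provided that $\lambda=C_1L^{1/r'}$ with a sufficiently large $C_1\ge1$.

\textbf{Step 3. A pathwise bound.} Fix an outcome in $\Omega_0\cap\Omega_1$ and a time $t\in[0,T]$. Let $M\le n$ be the largest index with $s_M\le t$. Put $x_k=S(t-s_k)u(s_k)$ for $k\le M$. Then $x_0=0$ and $|u(t)-x_M|\le\eps$.

For $i\le M$ let $j(i)$ be the least $j\ge1$ with $f_i(t)\ge f_i(s_i)-j\eps^p$. Since $f_i\le R^p$, we have $j(i)\le J$. Moreover,
\[
\rho_{ij(i)}\ge t\qquad\text{and}\qquad f_i(t)-f_i(\rho_{ij(i)})\le\eps^p .
\]
Put $\rho_k=\min_{i\le k}\rho_{ij(i)}$ and $P_k=S(\rho_k-t)$. The times $\rho_k$ are non-increasing in $k$, and
\[
d_{P_k}(x_k)^p=f_k(t)-f_k(\rho_k)\le\eps^p .
\]
For $k<l\le M$ put
\[
A(k,l)=\int_{(s_k,s_l]}\int_Z|S(t-s)\xi|^r\dd\mu,\qquad\omega(k,l)=2^r\big(\lambda^rA(k,l)+(l-k)\eps^r\big).
\]
We have $x_l-x_k=\int_{(s_k,s_l]}\int_ZS(t-s)\xi\dd\tN$. By Step 1,
\[
|x_{k+1}-x_k|\le A(k,k+1)^{1/r}+\eps\le\omega(k,k+1)^{1/r}.
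\]
Next, $\rho_k=\rho_{ij}$ for some $i\le k$ and $j\le J$, and for these indices $P_k(x_l-x_k)=U^{ijk}_{s_l}$. Since $\rho_k\ge t$, contractivity gives $A^{ijk}_{s_l}\le A(k,l)$. Thus \eqref{all} yields $|P_k(x_l-x_k)|\le\omega(k,l)^{1/r}$.

All the hypotheses of Lemma \ref{chain} are verified. If $M\ge1$, it follows that
\[
|x_M|\le d_{P_0}(x_M)+|P_0(x_M-x_0)|\le(\Gamma+1)\,\omega(0,M)^{1/r}\le C\big(\lambda a_r(t)+n^{1/r}\eps\big).
\]
For $M=0$ we have $x_M=0$. Finally, $n^{1/r}\eps\le3R\eps^{1/r'}=3e^{-L}$.
\end{proof}

Small jumps will be handled by applying Proposition \ref{key} with a larger exponent $r_1\in(r,p)$. With $\alpha=r/r_1$ we have
\begin{equation}\label{interp}
a_{r_1}\big(t;\xi1_{\{|\xi|\le\delta\}}\big)\le\delta^{1-\alpha}a_r(t;\xi)^\alpha .
\end{equation}
The next result contains Theorem \ref{cadlag}.

\begin{proposition}\label{conv}
Let the hypotheses of Theorem \ref{cadlag} hold, and let $\delta_j\downarrow0$ be a geometric sequence. Then the processes $u(\cdot\,;\xi1_{\{|\xi|>\delta_j\}})$ are defined pathwise and are c\`adl\`ag. Almost surely they converge uniformly on $[0,T]$, and the limit is a modification of $u$.
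\end{proposition}

\begin{proof}
Let $\Phi(x)=\exp(-x^{-\gamma})$. Stop $\xi$ when $\int_0^t\int_Z\Phi(|\xi|)\dd N$ first exceeds an integer $k$. This does not increase $a_r$, and it changes nothing on events which increase to an event of probability one as $k\to\infty$. Since $\Phi\le1$, in proving the pathwise assertions we may therefore assume that $\E\iint\Phi(|\xi|)\dd\bnu<\infty$. In the rest of this proof constants may depend on $\xi$ and on $(\delta_j)$. We have
\[
\E\,\mu(|\xi|>\delta)\le C\exp(\delta^{-\gamma}),\qquad\delta>0 .
\]
Hence $\xi1_{\{\delta<|\xi|\le R\}}$ is elementary. By \eqref{holder} its convolution converges uniformly to $u(\cdot\,;\xi1_{\{|\xi|>\delta\}})$ as $R\to\infty$. So the latter process is c\`adl\`ag.

Choose $r_1\in(r,p)$ with $\gamma<(r_1-r)/(r_1-1)$, which means that $1-\alpha-\gamma/r_1'>0$. For large $j$ apply Proposition \ref{key} to $\xi_j=\xi1_{\{\delta_{j+1}<|\xi|\le\delta_j\}}$, with the exponent $r_1$ and with $L_j=2\delta_{j+1}^{-\gamma}$. The exceptional probabilities are at most $C\exp(-\delta_{j+1}^{-\gamma})$, so they are summable. By the Borel--Cantelli lemma and \eqref{interp}, a.s.\ for all large $j$,
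\[
\sup_t|u(t;\xi_j)|\le C\delta_j^{1-\alpha-\gamma/r_1'}(a_r^*)^\alpha+Ce^{-L_j}.
\]
The right-hand side is summable in $j$, which proves uniform convergence.

For fixed $t$ and the original $\xi$, dominated convergence gives $a_r(t;\xi1_{\{|\xi|\le\delta_j\}})\to0$ a.s. Hence the limit equals $u(t)$ a.s.
\end{proof}

\section{Maximal inequalities for stochastic convolution}\label{sec-main}

From now on $u$ denotes the c\`adl\`ag modification.

\begin{proof}[Proof of Theorem \ref{main}]
The quantity $b_\kappa$ is the $\ell^\kappa$-norm of the sequence of jumps, so it is non-increasing in $\kappa$. We may therefore assume that $\kappa>q$. Since $\exp(-x^{-\gamma})\le Cx^\kappa$, Proposition \ref{conv} applies and provides the modification. Fix $r_1\in(r,p)$ and $L\ge1$, and put $\alpha=r/r_1$ and $\delta_j=e^{-jL}$ for $j\ge0$.

\textbf{Case I. Bounded integrands.} Let $\zeta$ be an integrand with $|\zeta|\le1$ and $\pi:=\E\iint|\zeta|^\kappa\dd\bnu<\infty$. The functions $\zeta_j=\zeta1_{\{\delta_{j+1}<|\zeta|\le\delta_j\}}$ are elementary, and $\Lambda(\zeta_j)\le e^{\kappa(j+1)L}\pi$. Apply Proposition \ref{key} to $\zeta_j$ with $L_j=(\kappa+1)(j+1)L$, using the exponent $r$ if $j=0$ and the exponent $r_1$ if $j\ge1$. The exceptional probabilities add up to at most $C\pi$. Outside the exceptional events, by \eqref{interp}, for all $t$
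\[
\sum_{j\ge0}|u(t;\zeta_j)|\le CL^{1/r'}a_r(t;\zeta)+C\sum_{j\ge1}L_j\delta_j^{1-\alpha}a_r(t;\zeta)^\alpha+Ce^{-L}.
\]
For $a\ge0$ we have $\delta^{1-\alpha}a^\alpha\le\delta^{(1-\alpha)/2}(a+\delta^{1/2})$. Moreover, $\sum_{j\ge1}L_j\delta_j^{(1-\alpha)/2}$ is bounded uniformly in $L\ge1$. Hence, outside an event of probability at most $C\pi$,
\begin{equation}\label{bounded}
\sum_{j\ge0}|u(t;\zeta_j)|\le CL^{1/r'}a_r(t;\zeta)+Ce^{-L/2}\qquad\text{for all }t .
\end{equation}

\textbf{Case II. General integrands.} Write $b=b_\kappa(\xi)$. For $\beta>0$ define
\[
\theta=T\wedge\inf\Big\{t:\int_0^t\!\!\int_Z|\xi|^\kappa\dd N>\beta^\kappa\Big\},\qquad
\zeta=\beta^{-1}\xi\,1_{(0,\theta]}1_{\{|\xi|\le\beta\}} .
\]
Then
\[
\pi=\E\iint|\zeta|^\kappa\dd N\le2\,\E\min(1,b/\beta)^\kappa .
\]
In $(0,\theta]$ there is at most one jump larger than $\beta$, and there is none unless $b>\beta$. Therefore $y=\int_0^\theta\int_Z1_{\{|\xi|>\beta\}}\dd\bnu$ satisfies $\P(y>1)\le\E y\le\P(b>\beta)$.

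On the event $\{b\le\beta,\ y\le1\}$ we have $\theta=T$ and $\mu(|\xi|>\beta)=y\le1$. There Proposition \ref{conv}, applied with the sequence $\beta\delta_j$, gives
\[
u(t)=u\big(t;\xi1_{\{|\xi|>\beta\}}\big)+\beta\sum_{j\ge0}u(t;\zeta_j)\qquad\text{for all }t .
\]
By \eqref{holder} the first term has norm at most $a_r(t;\xi)$. Also $\beta a_r(t;\zeta)\le a_r(t;\xi)$. Combining this with \eqref{bounded}, we find a constant $C_2$ such that $X=\sup_t(|u(t)|-C_2L^{1/r'}a_r(t))_+$ satisfies
\[
\P\big(X>C_2e^{-L/2}\beta\big)\le2\P(b>\beta)+C\pi\le C\,\E\min(1,b/\beta)^\kappa .
\]
Integrate against $q\beta^{q-1}\dd\beta$. Since $\kappa>q$, we obtain $\E X^q\le Ce^{-qL/2}\E b^q$. This is \eqref{new}, with $\lambda_0=C_2$ and $L=(\lambda/C_2)^{r'}$.
\end{proof}

\begin{coro}
Under the hypotheses of Theorem \ref{main}, inequality \eqref{log} holds whenever $A=\|a_r^*\|_q\in(0,\infty)$ and $B=\|b_\kappa\|_q<\infty$.
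\end{coro}

\begin{proof}
By \eqref{new}, $\|u^*\|_q\le C(\lambda A+e^{-c\lambda^{r'}}B)$. Take $\lambda=\lambda_0+(c^{-1}\log(1+B/A))^{1/r'}$.
\end{proof}

\begin{remark}
Replacing $\xi$ by $\xi1_{(0,\tau]}$ gives the same inequalities up to any stopping time $\tau$. If $\kappa=p\le q$, then \eqref{zbl} extends \eqref{new} to all $\lambda\ge0$, and the case $\lambda=0$ is \eqref{old}.
\end{remark}

\section{Extension to the exponent $r=p$}\label{sec-end}

In this section we write $X_\lambda(\xi)=\sup_t(|u(t)|-\lambda a_p(t))_+$. It suffices to prove \eqref{newend} for elementary $\xi$. Indeed, the integrands $\xi1_{\{1/n<|\xi|\le n\}}$ are elementary and have smaller $a_p$ and $b_p$. By \eqref{zbl} their convolutions converge to $u$ uniformly, a.s.\ along a subsequence, and Fatou's lemma applies. The next lemma shows that one value of $q$ is enough.

\begin{lemma}\label{extra}
Suppose that \eqref{newend} holds for one exponent $q_0\ge p$ and all elementary $\xi$. Then it holds for every $q\ge p$.
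\end{lemma}

\begin{proof}
Let $\xi$ be elementary and let $\beta,\eps>0$. Put
\[
w_t=\Big(\int_0^t\!\!\int_Z|\xi|^p\dd\mu\Big)^{1/p},\qquad\sigma=\inf\{t:|u(t)|>\eps\beta\},\qquad\theta=\inf\{t:w_t>\beta\}.
\]
The integrand $\xi'=\xi1_{(\sigma,\theta]}1_{\{|\xi|\le\beta\}}$ satisfies $b_p(\xi')\le2\beta1_{\{\sigma<\infty\}}$. On $\{w_T\le\beta\}$ we have, for $t\ge\sigma$,
\[
u(t)=S(t-\sigma)u(\sigma-)+S(t-\sigma)\Delta u(\sigma)+u\big(t;\xi1_{(\sigma,T]}1_{\{|\xi|>\beta\}}\big)+u(t;\xi').
\]
The first term has norm at most $\eps\beta$, and the second at most $a_p(t)$. The third has norm at most $a_p(t)$ by \eqref{holder}, because $\mu(|\xi|>\beta)\le1$. Thus $X_{\lambda+2}(\xi)\le\eps\beta+X_\lambda(\xi')$ on this event. By Chebyshev's inequality and the hypothesis,
\[
\P\big(X_{\lambda+2}(\xi)>2\eps\beta\big)\le\P(w_T>\beta)+C\eps^{-q_0}e^{-c\lambda^{p'}}\P(u^*>\eps\beta).
\]
Integrate against $q\beta^{q-1}\dd\beta$, choose $\eps^{q_0+q}=e^{-c\lambda^{p'}}$ and use \eqref{zbl}. This gives $\|X_{\lambda+2}(\xi)\|_q\le C\eps\|b_p\|_q$. Values of $\lambda$ in a bounded interval are covered by \eqref{zbl}.
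\end{proof}

The proof below follows the dilation approach to maximal inequalities, as in \cite{HS,DMN,VW}. The additional point is that we keep track of the time at which each component of the dilation is lost.

\begin{proof}[Proof of Theorem \ref{end}]
Let $\xi$ be elementary. Put $h=T/n$, $Q=S(h)$, $k(s)=\lceil s/h\rceil$ and
\[
u^h(t)=\int_0^t\!\!\int_ZQ^{k(t)-k(s)}\xi\dd\tN,\qquad a^h(t)^p=\int_0^t\!\!\int_Z|Q^{k(t)-k(s)}\xi|^p\dd\mu .
\]
Define $\hat a^h$ in the same way as $a^h$, with the power $(k(t)-1-k(s))_+$ of $Q$. By dominated convergence, as $n\to\infty$, we have pathwise $u^h(t)\to u(t)$, $a^h(t)\to a_p(t)$ and $\hat a^h(t)\to a_p(t)$ for all $t$.

\textbf{Case (a).} Let $B=(I-Q^*Q)^{1/2}$, so that for $0\le k\le n$
\[
|x|^2=\sum_{j=k}^{n-1}|BQ^{j-k}x|^2+|Q^{n-k}x|^2 .
\]
Put $\eta_j=1_{\{k(s)\le j\}}BQ^{j-k(s)}\xi$ for $j<n$, and $\eta_n=Q^{n-k(s)}\xi$. Let $U^j$ and $A^j$ be the processes of Lemma \ref{mart} for $\eta_j$ and $r=2$. The identity above gives
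\[
\sum_j|\eta_j|^2=|\xi|^2,\qquad|u^h(t)|^2=\sum_{j\ge k(t)}|U^j_t|^2,\qquad a^h(t)^2=\sum_{j\ge k(t)}A^j_t .
\]
By Minkowski's inequality and Lemma \ref{mart},
\[
\E\sup_t\big(|u^h(t)|-\lambda a^h(t)\big)_+^2\le\sum_j\E\sup_t\big(|U^j_t|-\lambda(A^j_t)^{1/2}\big)_+^2\le Ce^{-c\lambda^2}\E b_2^2 .
\]
Fatou's lemma yields \eqref{newend} for $q=2$, and Lemma \ref{extra} yields it for all $q\ge2$.

\textbf{Case (b).} Let $\mathcal O'$, $i_k$ and $\Delta_j$ be given by Lemma \ref{dil}. Let $H=L^2(\R_+)$, and let $S_0$ be the left shift semigroup on $H$. Define $\Psi_k:E\to L^m(\mathcal O';H)$ and an integrand $\eta$ with values in $L^m(\mathcal O';H)$ by
\[
\Psi_kx=h^{-1/2}\sum_{j=k}^n1_{(jh,(j+1)h]}\otimes\Delta_ji_kx,\qquad\eta(s,z)=S_0(s)\Psi_{k(s)}\xi(s,z).
\]
Here $S_0$ acts at each point of $\mathcal O'$. The convolution of $\eta$ with $S_0$ is
\[
v(t)=S_0(t)\int_0^t\!\!\int_Z\Psi_{k(s)}\xi\dd\tN .
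\]
Since $(k(t)-1)h<t\le k(t)h$, the operator $S_0(t)$ retains the components with $j\ge k(t)$ and removes those with $j<k(t)-1$. Hence Lemma \ref{dil} gives, for $0<s\le t$,
\begin{equation}\label{compare}
|u^h(t)|\le C\|v(t)\|,\qquad\|S_0(t-s)\eta(s,z)\|\le C\big|Q^{(k(t)-1-k(s))_+}\xi(s,z)\big|,
\end{equation}
where $\|\cdot\|$ is the norm of $L^m(\mathcal O';H)$.

The values of $\eta$ lie in a separable subspace. We may therefore take $\mathcal O'$ to be $\sigma$-finite and choose a jointly measurable representative $\eta_o(s,z)\in H$, $o\in\mathcal O'$. Since $\xi$ is elementary and $p\le m$, we have $\E\iint|\eta_o|_H^p\dd\bnu<\infty$ for almost every $o$. Let $Y_o$ be the variable $X_\lambda(\eta_o)$, formed with the semigroup $S_0$ on $H$. If $m\ge2$, apply Case (a) with $q=m$. If $m<2$, apply Theorem \ref{main} in the $2$-smooth space $H$ with $r=q=\kappa=m$. In both cases, for large $\lambda$,
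\[
\E Y_o^m\le Ce^{-c\lambda^{p'}}\E\,b_p(\eta_o)^m .
\]
Since $p\le m$, Minkowski's inequality and \eqref{compare} give
\[
\big\|a_p(t;\eta_\bullet)\big\|_{L^m(\mathcal O')}\le C\hat a^h(t),\qquad\big\|b_p(\eta_\bullet)\big\|_{L^m(\mathcal O')}\le Cb_p(\xi).
\]
Put $Y^h=\|Y_\bullet\|_{L^m(\mathcal O')}$. By Fubini's theorem and \eqref{compare}, for each $t$, a.s.,
\[
|u^h(t)|\le C\lambda\hat a^h(t)+CY^h,\qquad\text{where}\quad\E(Y^h)^m\le Ce^{-c\lambda^{p'}}\E\,b_p(\xi)^m .
\]
Let $n\to\infty$, for $t$ in a countable dense set containing $T$. By right-continuity, $X_{C\lambda}(\xi)\le C\liminf_nY^h$ a.s. Fatou's lemma, together with \eqref{zbl} for bounded $\lambda$, gives \eqref{newend} for $q=m$. Lemma \ref{extra} completes the proof.
\end{proof}

\section{Final comments}\label{sec-final}

We now discuss optimality. The first three examples rest on the following scalar computation.

\begin{lemma}\label{ex}
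Let $n\ge L\ge1$ be integers. Take $E=\R$, $S(t)=e^{-t}$, $Z=\{-1,1\}$, $\nu(\{\pm1\})=n/2$ and $\xi(s,z)=z$. There are absolute constants $c,C_3>0$ such that, with $T=T_L:=\lceil e^{C_3L}\rceil$,
\[
\P\Big(\max_{k=1,\dots,T}|u(k)|\ge c\sqrt{nL}\Big)\ge1-e^{-L}.
\]
Moreover, for $1<r\le2$ and $q,\kappa>0$, we have $\|a_r^*\|_q\asymp n^{1/r}$ and $\|b_\kappa\|_q\le C(nT)^{1/\kappa}$, with constants independent of $n$ and $L$.
\end{lemma}

\begin{proof}
The variables $v_k=u(k)-e^{-1}u(k-1)$ are independent. Split $(k-1,k]$ into $L$ equal intervals. This writes $v_k$ as a sum of $L$ independent symmetric variables, each with variance at least $e^{-2}n/L$ and fourth moment at most $4(n/L)^2$. By the Paley--Zygmund inequality, each exceeds $2c\sqrt{n/L}$ with probability at least some $c_0>0$. Hence $\P(v_k\ge2c\sqrt{nL})\ge c_0^L$. The first assertion follows once $T\ge Lc_0^{-L}$.

Let $N_k$ be the number of jumps in $(k-1,k]$. Then $cn\le(a_r^*)^r\le n+3\max_kN_k$ and $\P(\max_kN_k>x)\le Te^{2n-x}$. Since $\log T\le Cn$, this gives the estimate for $a_r^*$. Finally, $b_\kappa^\kappa$ is a Poisson variable with mean $nT$.
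\end{proof}

\emph{The power $r'$.} Take $n=L$. Then $\|u^*\|_q\ge cL$, $\|a_r^*\|_q\asymp L^{1/r}$ and $\|b_\kappa\|_q\le e^{CL}$ for large $L$. So the power of the logarithm in \eqref{log} cannot be lowered. If $\lambda$ is a small multiple of $L^{1/r'}$, the left-hand side of \eqref{new} is at least $cL$, and hence at least $e^{-C\lambda^{r'}}\|b_\kappa\|_q$. Thus the decay in \eqref{new} is optimal up to the value of $c$. The same holds for \eqref{newend}.

\emph{The restriction $r<p$.} Let $r=p=2$ and $\kappa>2$, and fix any $\lambda$. Choose $L$ to be a large multiple of $1+\lambda^2$, and let $n\to\infty$. The left-hand side of \eqref{new} is at least $c\sqrt n$, while $\|b_\kappa\|_q=O(n^{1/\kappa})$. So \eqref{new} fails for every choice of the constants.

\emph{The bound on $\gamma$.} For $p=2$, Theorem \ref{cadlag} requires $\gamma<2-r$. Fix $\gamma_0\in(0,r)$, and put $n_i=\lceil i^{-2}2^{ir}\rceil$ and $L_i=\lceil2^{i\gamma_0}\rceil$. We use only indices $i\ge i_0$, where $i_0$ is so large that $L_i\le n_i$ for all of them. Let $E=\ell^2$ with its standard basis $(e_i)$, let $T=1$, and define
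\[
S(t)e_i=e^{-T_{L_i}t}e_i,\qquad\nu(\{(i,\pm1)\})=\tfrac12n_iT_{L_i},\qquad\xi(s,(i,z))=2^{-i}ze_i .
\]
After a change of time, the $i$-th coordinate of $u$ is $2^{-i}$ times the process of Lemma \ref{ex}. Hence $\E(a_r^*)^r\le C\sum_i2^{-ir}n_i<\infty$. Condition \eqref{orlicz} holds for every $\gamma>\gamma_0$, because $\sum_in_iT_{L_i}\exp(-2^{i\gamma})<\infty$. By the Borel--Cantelli lemma, a.s.\ for all large $i$,
\[
\sup_{t\in\mathbb Q\cap[0,1]}|u(t)|\ge c\,2^{-i}\sqrt{n_iL_i}\ge c\,i^{-1}2^{i(r+\gamma_0-2)/2}.
\]
If $\gamma_0>2-r$, no modification of $u$ has bounded paths. Since $2-r<r$, Theorem \ref{cadlag} fails for every $\gamma>2-r$. If instead $\gamma_0<2-r$, then Theorem \ref{cadlag} gives c\`adl\`ag paths, although $b_\kappa=\infty$ a.s.\ for every finite $\kappa$.

\emph{The two measures in \eqref{a}.} Let $E=\R$, $S=I$, $\xi=1$ and $T=1$. If $\nu(Z)=1$, then with probability $1/e$ there is no jump and $|u(1)|=1$. So \eqref{new} fails if $a_r$ is formed with $N$ alone. Now let $a_r$ be formed with $\bnu$ alone, and take $\nu(Z)=(4\lambda)^{-r}$ with $\lambda\ge1$. Whenever there is a jump we have $|u(1)|-\lambda a_r(1)\ge1/2$. The left-hand side of \eqref{new} is then at least $c\|b_\kappa\|_q$, with $c$ independent of $\lambda$, and \eqref{new} fails again.

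\emph{What remains open.} The constant $\Gamma$ of Lemma \ref{chain} tends to infinity as $r\uparrow p$. Our method therefore does not give \eqref{newend} in a general $p$-smooth space, nor for non-positive semigroups on $L^m$ with $m\ne2$. We have also not settled the borderline value $\gamma=(p-r)/(p-1)$.

\appendix
\section{Appendix}

\begin{lemma}\label{lip}
Under Assumption \ref{A1}, inequality \eqref{lipschitz} holds for every linear contraction $Q$ on $E$.
\end{lemma}

\begin{proof}
Let $y\ne0$ and $B=2D^p|y|^p$. Put $\varphi(t)=|x+ty|^p$ and $\psi(t)=|Qx+tQy|^p$. Both functions are convex, and their symmetric second differences with step $s$ are at most $B|s|^p$. Since $p>1$, both are continuously differentiable. By convexity,
\[
\varphi(t+s)\le\varphi(t)+\varphi'(t)s+B|s|^p,\qquad\psi(t+s)\ge\psi(t)+\psi'(t)s .
\]
For $\eps>0$ the function $g=\varphi-\psi+\eps$ is positive. Therefore
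\[
0\le g(t)+g'(t)s+B|s|^p,\qquad s,t\in\R .
\]
Taking $s=\pm(g(t)/B)^{1/p}$ gives $|g'|\le2B^{1/p}g^{1-1/p}$. Hence $|(g^{1/p})'|\le2B^{1/p}\le4D|y|$. Integrate over $[0,1]$ and let $\eps\to0$.
\end{proof}

The last lemma combines two classical theorems on real $L^m$-spaces, $1<m<\infty$.

The first is due to Akcoglu and Sucheston \cite{AS}. If $R$ is a positive contraction on an $L^m$-space $F$, then there are an $L^m$-space $F'$, positive isometries $J:F\to F'$ and $V:F'\to F'$, and a positive contraction $P:F'\to F$, such that $PV^kJ=R^k$ for all $k\ge0$.

The second is due to Dor and Odell \cite{DO}; see also \cite{Bu84}. The differences of a monotone sequence of contractive projections on an $L^m$-space are unconditional, with a constant depending only on $m$.

\begin{lemma}\label{dil}
Let $Q$ be a positive contraction on $E=L^m(\mathcal O)$ and let $n\ge1$. There are a space $F=L^m(\mathcal O')$, isometries $i_0,\dots,i_n:E\to F$ and contractive projections $E_0,\dots,E_n$ on $F$ such that
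\[
E_jE_k=E_{\max(j,k)},\qquad E_ji_k=i_jQ^{j-k}\quad(j\ge k).
\]
With $E_{n+1}=0$ and $\Delta_j=E_j-E_{j+1}$ one has
\[
\|E_kf\|_F\asymp\Big\|\Big(\sum_{j=k}^n|\Delta_jf|^2\Big)^{1/2}\Big\|_F,\qquad f\in F,
\]
with constants depending only on $m$.
\end{lemma}

\begin{proof}
Put $F_n=E$ and $i_n=I$. Suppose that an $L^m$-space $F_{k+1}$ and a positive isometry $i_{k+1}:E\to F_{k+1}$ have been constructed. Apply the first theorem to the operator $R(x,f)=(0,i_{k+1}Qx)$ on $E\oplus_mF_{k+1}$, and call the resulting space $F_k$. Identify $F_{k+1}$ with a subspace of $F_k$ through $f\mapsto J(0,f)$. Let $i_kx=VJ(x,0)$, and let $\Pi_k$ be the second component of $P$. Then $i_k$ is a positive isometry, $\Pi_k$ is a contractive projection of $F_k$ onto $F_{k+1}$, and $\Pi_ki_k=i_{k+1}Q$.

Take $F=F_0$, $E_0=I$ and $E_j=\Pi_{j-1}\cdots\Pi_0$. These satisfy the stated identities. The norm equivalence follows from the second theorem and Khintchine's inequality.
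\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. A. Akcoglu and L. Sucheston, \textit{Dilations of positive contractions on $L_p$ spaces}, Canad. Math. Bull. \textbf{20}, 285--292 (1977).

\bibitem{BT} B. Bercu and A. Touati, \textit{Exponential inequalities for self-normalized martingales with applications}, Ann. Appl. Probab. \textbf{18}, 1848--1869 (2008).

\bibitem{BP} D. A. Bignamini and E. Priola, \textit{Stochastic dissipative systems in Banach spaces driven by L\'evy noise}, arXiv:2506.08202.

\bibitem{BH} Z. Brze\'zniak and E. Hausenblas, \textit{Maximal regularity for stochastic convolutions driven by L\'evy processes}, Probab. Theory Related Fields \textbf{145}, 615--637 (2009).

\bibitem{BPe} Z. Brze\'zniak and S. Peszat, \textit{Maximal inequalities and exponential estimates for stochastic convolutions in Banach spaces}, CMS Conf. Proc. \textbf{28}, 55--64 (2000).

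\bibitem{Bu73} D. L. Burkholder, \textit{Distribution function inequalities for martingales}, Ann. Probab. \textbf{1}, 19--42 (1973).

\bibitem{Bu84} D. L. Burkholder, \textit{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. \textbf{12}, 647--702 (1984).

\bibitem{CW} S. Cox and J. van Winden, \textit{Sharp supremum and H\"older bounds for stochastic integrals indexed by a parameter}, arXiv:2409.13615.

\bibitem{PKL} V. H. de la Pe\~na, M. J. Klass and T. L. Lai, \textit{Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws}, Ann. Probab. \textbf{32}, 1902--1933 (2004).

\bibitem{DMN} S. Dirksen, J. Maas and J. van Neerven, \textit{Poisson stochastic integration in Banach spaces}, Electron. J. Probab. \textbf{18} (2013).

\bibitem{DO} L. E. Dor and E. Odell, \textit{Monotone bases in $L_p$}, Pacific J. Math. \textbf{60}, 51--61 (1975).

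\bibitem{Gl} G. Glaeser, \textit{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13}, 203--210 (1963).

\bibitem{GP} S. E. Graversen and G. Peskir, \textit{Maximal inequalities for the Ornstein--Uhlenbeck process}, Proc. Amer. Math. Soc. \textbf{128}, 3035--3041 (2000).

\bibitem{HS} E. Hausenblas and J. Seidler, \textit{A note on maximal inequality for stochastic convolutions}, Czechoslovak Math. J. \textbf{51}, 785--790 (2001).

\bibitem{Ich} A. Ichikawa, \textit{Some inequalities for martingales and stochastic convolutions}, Stochastic Anal. Appl. \textbf{4}, 329--339 (1986).

\bibitem{Kot} P. Kotelenez, \textit{A submartingale type inequality with applications to stochastic evolution equations}, Stochastics \textbf{8}, 139--151 (1982/83).

\bibitem{Luo} S. Luo, \textit{On Azuma-type inequalities for Banach space-valued martingales}, arXiv:1910.04447.

\bibitem{MR} M. B. Marcus and J. Rosi\'nski, \textit{Continuity and boundedness of infinitely divisible processes: a Poisson point process approach}, J. Theoret. Probab. \textbf{18}, 109--160 (2005).

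\bibitem{NV} J. van Neerven and M. Veraar, \textit{Maximal inequalities for stochastic convolutions and pathwise uniform convergence of time discretisation schemes}, arXiv:2006.06964.

\bibitem{NZ} J. van Neerven and J. Zhu, \textit{A maximal inequality for stochastic convolutions in 2-smooth Banach spaces}, Electron. Commun. Probab. \textbf{16}, 689--705 (2011).

\bibitem{Tub} L. Tubaro, \textit{An estimate of Burkholder type for stochastic processes defined by the stochastic integral}, Stochastic Anal. Appl. \textbf{2}, 187--192 (1984).

\bibitem{VW} M. Veraar and J. van Winden, \textit{No free lunch for continuity of stochastic convolutions}, arXiv:2609.12688.

\bibitem{Y} L. C. Young, \textit{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67}, 251--282 (1936).

\bibitem{ZBH} J. Zhu, Z. Brze\'zniak and E. Hausenblas, \textit{Maximal inequalities for stochastic convolutions driven by compensated Poisson random measures in Banach spaces}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{53}, 937--956 (2017); arXiv:1005.1600.

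\bibitem{ZBL} J. Zhu, Z. Brze\'zniak and W. Liu, \textit{Maximal inequalities and exponential estimates for stochastic convolutions driven by L\'evy-type processes in Banach spaces with application to stochastic quasi-geostrophic equations}, SIAM J. Math. Anal. \textbf{51}, 2121--2167 (2019); arXiv:1907.11867.

\end{thebibliography}
\end{document}
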